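\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SA}{SNA}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\LDA}{LDirA}
\DeclareMathOperator{\DA}{DirA}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\QNA}{QNA}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

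\title[Norm attaining Lipschitz maps and the RNP]{Norm attaining Lipschitz maps and the Radon-Nikod\'ym property of the range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the denseness problem for Lipschitz maps which attain their norm toward a vector in the sense of Godefroy. For nontrivial Banach spaces $X$ and $Y$, these maps are dense in $\Lip(X,Y)$ if and only if $Y$ has the Radon-Nikod\'ym property. When the property fails, some norm-one map is at distance at least $1/5$ from all of them. For a complete metric space $M$, they are dense in $\Lip(M,Y)$ if and only if $Y$ has the Radon-Nikod\'ym property or the strongly norm attaining functions are dense in $\Lip(M,\R)$.
\end{abstract}

\maketitle

\section{Introduction \& Preliminaries}

The denseness of norm attaining linear operators is sensitive to the choice of norms, and its connection with the Radon-Nikod\'ym property (RNP) becomes an equivalence only after quantifying over all renormings \cite{Bourgain,Huff}. We show that Lipschitz maps behave much more rigidly. For Godefroy's notion of norm attainment, denseness for one pair of Banach spaces, with their given norms, is equivalent to the RNP of the range.

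All Banach spaces are real and nontrivial, and $(M,d)$ is a complete pointed metric space with at least two points. Put $\widetilde M=\{(x,y)\in M^2\colon x\neq y\}$. For $f\colon M\longrightarrow Y$ we write
$$
f[x,y]=\frac{f(x)-f(y)}{d(x,y)},\qquad \|f\|=\sup\bigl\{\|f[x,y]\|\colon (x,y)\in\widetilde M\bigr\},
$$
and call the vectors $f[x,y]$ the \emph{slopes} of $f$. The Banach space $\Lip(M,Y)$ consists of the Lipschitz maps vanishing at the base point. Any Lipschitz map is regarded as one of its elements by subtracting a constant. A sequence $(x_n,y_n)$ in $\widetilde M$ is \emph{norming} for $f$ if $\|f[x_n,y_n]\|\to\|f\|$.

\begin{definition}[\cite{Gode,KMS}]
A map $f\in\Lip(M,Y)$ \emph{attains its norm toward} $z\in Y$ if $f[x_n,y_n]\to z$ for some norming sequence. The set of maps which do so for some $z$ is denoted by $\A(M,Y)$. The map \emph{strongly attains its norm}, written $f\in\SA(M,Y)$, if one of its slopes has norm $\|f\|$.
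\end{definition}

For a Banach space $X$, Choi, Choi and Mart\'in \cite{CCM} compared these notions with three others. A map $f$ belongs to $\DA(X,Y)$ if the norming sequence with convergent slopes can be chosen so that $(x_n-y_n)/\|x_n-y_n\|$ converges. It belongs to $\LDA(X,Y)$ if, in addition, $x_n$ and $y_n$ can be made to converge to a common point, and to $\Der(X,Y)$ if it has a directional derivative of norm $\|f\|$ along a unit vector. By \cite[Proposition 2.1]{CCM},
\begin{equation}\label{eq:incl}
\Der(X,Y)\subset\LDA(X,Y)\subset\DA(X,Y)\subset\A(X,Y),\qquad \SA(X,Y)\subset\DA(X,Y).
\end{equation}
A negative result for $\A(X,Y)$ is therefore a negative result for all five classes.

Let us recall what is known. The set $\SA(X,\R)$ is never dense \cite{KMS}. The denseness of $\Der(X,Y)$ forces $Y$ to have the RNP \cite[Corollary 3.4]{CCM}, and that of $\SA(X,Y)\cup\Der(X,Y)$ forces a formally weaker condition, the extremal RNP \cite[Theorem 2.13]{Choi2}. The RNP of $Y$ is sufficient for the denseness of $\A(X,Y)$, by a theorem of Choi, Choi, Jung and Mart\'in \cite{CCJM}, and the same holds for metric domains \cite{Choi1}. In the other direction, Godefroy's work shows that $\A(c_0,Y)$ is not dense when $Y$ is a Kadec-Klee renorming of $c_0$; see \cite{Gode} and \cite[Example 3.6]{CCM}. This depends on the asymptotic geometry of an infinite-dimensional domain. To our knowledge, all previous negative examples for $\A(M,Y)$ come from that argument and the stability results of \cite{Choi1}, which leave pairs such as $(\R,c_0)$ and $(\ell_2,L_1)$ undecided.

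The following result covers every pair.

\begin{mainthm}
Let $Y$ be a Banach space.
\begin{enumerate}[\upshape(a)]
\item For any Banach space $X$, the set $\A(X,Y)$ is dense in $\Lip(X,Y)$ if and only if $Y$ has the RNP.
\item For any complete metric space $M$, the set $\A(M,Y)$ is dense in $\Lip(M,Y)$ if and only if $Y$ has the RNP or $\SA(M,\R)$ is dense in $\Lip(M,\R)$.
\end{enumerate}
\end{mainthm}

Section~\ref{sec:banach} contains a quantitative form of (a). Its proof rests on a curve, available in every space without the RNP, whose steep chords over shrinking intervals stay uniformly away from each vector. We then draw consequences for the other classes in \eqref{eq:incl} and answer a question of G.~Choi. In Section~\ref{sec:metric} we prove (b), in a form which shows that without the RNP, attainment toward vectors is dense only when strong attainment already is. One auxiliary step is deferred to Section~\ref{sec:transfer}.

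We write $|K|$ for Lebesgue measure. The Lipschitz-free space over $M$ is $\F(M)$, and $f\mapsto T_f$ is the usual isometry from $\Lip(M,Y)$ onto $\Lin(\F(M),Y)$. Recall that $\F(\R)=L_1(\R)$. We finish the preliminaries with the known positive result, adding a routine category argument.

\begin{lemma}[\cite{CCJM,Choi1}]\label{lem:positive}
If $Y$ has the RNP, then $\A(M,Y)$ contains a dense $G_\delta$ subset of $\Lip(M,Y)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.1]{CCJM}, applied to $\Lin(\F(M),Y)$, there is a dense set of maps $g$ for which some $z\in Y$ satisfies $\dist(g[x_n,y_n],\{z,-z\})\to0$ along every norming sequence. Let $O_k$ be the set of those $g$ such that, for some $\eta>0$, the slopes of norm greater than $\|g\|-\eta$ are covered by finitely many balls of radius less than $1/k$. This set is open, and it contains the dense set above. If $g\in\bigcap_kO_k$, then the slopes along any norming sequence form a totally bounded set, so $g\in\A(M,Y)$.
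\end{proof}

\section{Denseness for Lipschitz maps between Banach spaces}\label{sec:banach}

Together with Lemma~\ref{lem:positive}, the next theorem gives part (a) of the Main Theorem.

\begin{theorem}\label{thm:banach}
Let $X$ and $Y$ be Banach spaces. If $Y$ fails the RNP, then there is $F\in\Lip(X,Y)$ with $\|F\|=1$ and $\dist(F,\A(X,Y))\geq1/5$.
\end{theorem}

We first construct the curve announced above. Nowhere dense sets of positive measure were used against strong norm attainment in \cite{KMS}. The idea that the failure of the RNP produces a uniform lack of compactness goes back to \cite{HM,SSW}. Here we need it along \emph{every} sequence of shrinking intervals which the set fills in a fixed proportion.

\begin{lemma}\label{lem:curve}
Suppose that $Y$ fails the RNP, and let $J$ be a nondegenerate compact interval. There are a compact nowhere dense set $K\subset J$ with $|K|\geq\frac9{10}|J|$ and a Lipschitz map $\gamma\colon\R\longrightarrow Y$ with the following properties, where $\psi(t)=|K\cap(-\infty,t]|$.
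\begin{enumerate}[\upshape(a)]
\item $\|\gamma(t)-\gamma(s)\|\leq|\psi(t)-\psi(s)|$ for all $s,t$, and $\|\gamma\|\geq\frac9{10}$.
\item If $d_n>0$ and $|t_n-s_n|\leq d_n\to0$, then for every $z\in Y$,
$$
\liminf_n\left\|\frac{\gamma(t_n)-\gamma(s_n)}{d_n}-z\right\|\geq\frac9{20}\liminf_n\frac{|\psi(t_n)-\psi(s_n)|}{d_n}.
$$
\item If $\inf_n|\psi(t_n)-\psi(s_n)|>0$, then some nondegenerate compact interval disjoint from $K$ lies between $s_n$ and $t_n$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are a separable closed subspace $Y_0\subset Y$ and an operator $T\colon L_1[0,1]\longrightarrow Y_0$ which is not of the form $T_ug=\int gu$ with $u\in L_\infty([0,1],Y_0)$; see \cite[Chapters III and V]{DU}.

For an operator $S$ from $L_1[0,1]$ into a separable space $W$, put $|S|=\sup_jS^*w_j^*\in L_\infty$, where $\{w_j^*\}$ is a countable symmetric norming subset of $B_{W^*}$. This is the least nonnegative function $w$ such that $\|Sg\|\leq\int|g|w$ for all $g$. It follows that $|S+S'|\leq|S|+|S'|$, that composing with a contraction does not increase $|S|$, and that $|T_u|=\|u(\cdot)\|$.

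Choose finite-dimensional spaces $E_1\subset E_2\subset\cdots$ with dense union in $Y_0$, and let $Q_n\colon Y_0\longrightarrow Y_0/E_n$ be the quotient maps. The functions $w_n=|Q_nT|$ decrease a.e.\ to a function $w$. We claim that there are $u_n\in L_\infty([0,1],E_n)$ with
\begin{equation}\label{eq:lift}
|T-T_{u_n}|\leq w_n.
\end{equation}
Fix $n$ and let $\E_k$ be the $k$-th dyadic conditional expectation. Then $T\E_k=T_{m_k}$, where $m_k=T(\chi_I)/|I|$ on each dyadic interval $I$ of generation $k$. Since $\dist(m_k,E_n)\leq\E_kw_n$, there are $E_n$-valued step functions $e_k$ with $\|m_k-e_k\|\leq\E_kw_n$ pointwise. They are uniformly bounded, so a subsequence converges weak$^*$ to some $u_n$. Passing to the limit in
$$
\Bigl\|T\E_kg-\int ge_k\Bigr\|\leq\int|g|\,\E_kw_n=\int(\E_k|g|)\,w_n
$$
gives \eqref{eq:lift}.

By \eqref{eq:lift}, $\|u_n(t)-u_m(t)\|\leq w_n(t)+w_m(t)$ a.e. If $w$ vanished a.e., the $u_n$ would converge boundedly a.e.\ to some $u$, and we would have $T=T_u$. Hence there are $c>0$ and $n_0$ such that
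$$
B=\bigl\{t\colon \tfrac9{10}c<w(t)\leq w_{n_0}(t)<c\bigr\}
$$
has positive measure. Put $S=(T-T_{u_{n_0}})/c$. On $B$ we have $|S|\leq1$ and, for all $k\geq n_0$, $|Q_kS|=w_k/c>\frac9{10}$.

Thus, for each $k\geq n_0$, countably many sets $\{S^*y^*>\frac9{10}\}$, with $y^*$ in the unit ball of $E_k^\perp\subset Y_0^*$, cover almost all of $B$. By inner regularity there is a compact set $K_k\subset B\setminus\mathbb Q$ with $|B\setminus K_k|<2^{-k-1}|B|$ which is a finite disjoint union of compact pieces, each contained in one of these sets. The intersection $\bigcap_{k\geq n_0}K_k$ is nowhere dense and has positive measure. Choose a compact interval $J'$ in which it has relative measure at least $\frac9{10}$, and let $K$ be its part in $J'$. Define
$$
\gamma(t)=S\bigl(\chi_{K\cap(-\infty,t]}\bigr).
$$
We verify the lemma for $J'$. To pass to $J$, one changes the variable affinely and multiplies $\gamma$ by $|J|/|J'|$.

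The first inequality in (a) holds because $|S|\leq1$ on $K$. Every sufficiently short interval meets at most one piece of $K_k$. Testing with the functional attached to that piece, we find $r_k>0$ such that
\begin{equation}\label{eq:far}
\dist\bigl(\gamma(t)-\gamma(s),E_k\bigr)\geq\tfrac9{10}|\psi(t)-\psi(s)|\qquad\text{whenever }|t-s|<r_k.
\end{equation}
At a density point of $K$ this gives $\|\gamma\|\geq\frac9{10}$.

For (b), write $v_n=(\gamma(t_n)-\gamma(s_n))/d_n$ and $p=\liminf_n|\psi(t_n)-\psi(s_n)|/d_n$. By \eqref{eq:far}, $\liminf_n\|v_n-v\|\geq\frac9{10}p$ for every $v\in\bigcup_kE_k$, hence for every $v\in Y_0$. Taking $v=v_m$, we obtain
$$
\tfrac9{10}p\leq\liminf_n\|v_n-z\|+\|v_m-z\|
$$
for all $m$ and all $z\in Y$. Now take the lower limit in $m$.

In (c), intersect the intervals between $s_n$ and $t_n$ with $J'$. The lengths stay bounded below, so infinitely many of them contain a common open interval. As $K$ is closed and nowhere dense, this interval has a subinterval of the required kind.
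\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
Apply Lemma~\ref{lem:curve} with $J=[0,1]$, take $x^*\in S_{X^*}$ and put $F=\gamma\circ x^*$. Then $\frac9{10}\leq\|F\|\leq1$. Since $\A(X,Y)$ is a cone, it suffices to prove the distance estimate for this $F$.

Suppose that $G\in\A(X,Y)$ and $\beta=\|F-G\|<\frac15$. Let $(x_n,y_n)$ be a norming sequence with $G[x_n,y_n]\to z$, and set $t_n=x^*(x_n)$, $s_n=x^*(y_n)$, $d_n=\|x_n-y_n\|$. As $\|G\|-\beta>\frac12$, after discarding finitely many terms we have
\begin{equation}\label{eq:half}
1\geq|\psi(t_n)-\psi(s_n)|\geq\|F(x_n)-F(y_n)\|\geq d_n/2.
\end{equation}

Assume that $\inf_nd_n>0$, and let $I$ be the interval given by Lemma~\ref{lem:curve}(c). For infinitely many $n$, the segment from $x_n$ to $y_n$ has a subsegment of length at least $|I|$ on which $F$ is constant, and so on which $G$ is $\beta$-Lipschitz. For those $n$,
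$$
\|G(x_n)-G(y_n)\|\leq\|G\|d_n-(\|G\|-\beta)|I|.
$$
Since $d_n\leq2$, the sequence is not norming, a contradiction.

We may therefore assume that $d_n\to0$. Then Lemma~\ref{lem:curve}(b) and \eqref{eq:half} give
$$
\beta\geq\liminf_n\|F[x_n,y_n]-z\|\geq\tfrac9{40}>\tfrac15,
$$
which is again a contradiction.
\end{proof}

The first consequence strengthens both \cite[Corollary 3.4]{CCM} and \cite[Theorem 2.13]{Choi2}.

\begin{cor}\label{cor:classes}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}[\upshape(a)]
\item If one of the sets $\DA(X,Y)$, $\LDA(X,Y)$ and $\SA(X,Y)\cup\Der(X,Y)$ is dense in $\Lip(X,Y)$, then $Y$ has the RNP.
\item If $\dim X<\infty$, then $\DA(X,Y)$ is dense if and only if $Y$ has the RNP.
\item $\LDA(\R,Y)$ is dense if and only if $Y$ has the RNP.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from \eqref{eq:incl} and Theorem~\ref{thm:banach}. In (b), the compactness of $S_X$ gives $\DA(X,Y)=\A(X,Y)$. In (c), the RNP implies that $\Der(\R,Y)$ is dense \cite[Theorem 3.1]{CCM}.
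\end{proof}

The local directional Bishop-Phelps-Bollob\'as property for Lipschitz maps, introduced in \cite{CCM}, implies the denseness of $\LDA(X,Y)$. It therefore fails whenever $Y$ lacks the RNP. Its version for Lipschitz compact maps holds for $(X,c_0)$ when $X$ is uniformly convex \cite[Corollary 4.4]{CCM}, so compactness cannot be dropped from that result.

An operator $T\in\Lin(X,Y)$ is \emph{quasi norm attaining}, written $T\in\QNA(X,Y)$, if $\overline{T(B_X)}$ contains a vector of norm $\|T\|$ \cite{CCJM}. It is asked in \cite[Question 2.3]{Choi1} whether $T_f$ can be quasi norm attaining while $f\notin\A(M,Y)$. Part (a) below answers this in a strong form.

\begin{cor}
\begin{enumerate}[\upshape(a)]
\item There is $f\in\Lip(\R,c_0)$ outside the closure of $\A(\R,c_0)$ such that $T_f$ attains its norm.
\item A locally uniformly rotund space $Y$ has the RNP if and only if $\QNA(L_1(\R),Y)$ is dense in $\Lin(L_1(\R),Y)$.
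\end{enumerate}
\end{cor}

\begin{proof}
Norm attaining operators into $c_0$ are dense for every domain \cite{Lin}, so (a) follows from Theorem~\ref{thm:banach}. If $Y$ is locally uniformly rotund, then $f\in\A(\R,Y)$ if and only if $T_f$ is quasi norm attaining \cite[Corollary 2.5]{Choi1}. Thus (b) is the Main Theorem for $X=\R$.
\end{proof}

\section{Denseness for Lipschitz maps on metric spaces}\label{sec:metric}

A metric space need not contain segments. Their role will be played by the following notion, for which we refer to \cite{CGMR}. Put
$$
\|f\|_\loc=\lim_{r\to0^+}\sup\bigl\{\|f[x,y]\|\colon 0<d(x,y)<r\bigr\},
$$
with $\sup\emptyset=0$. The map $f$ is \emph{local} if $\|f\|_\loc=\|f\|$. The next theorem and Lemma~\ref{lem:positive} give part (b) of the Main Theorem.

\begin{theorem}\label{thm:metric}
Let $M$ be a complete metric space and let $Y$ be a Banach space failing the RNP. The following are equivalent:
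\begin{enumerate}[\upshape(i)]
\item $\A(M,Y)$ is dense in $\Lip(M,Y)$.
\item $\SA(M,Y)$ is dense in $\Lip(M,Y)$.
\item $\SA(M,\R)$ is dense in $\Lip(M,\R)$.
\item The non-local functions are dense in $\Lip(M,\R)$.
\end{enumerate}
\end{theorem}

We split the argument into three propositions. The first carries the construction of Section~\ref{sec:banach} over to $M$.

\begin{prop}\label{prop:obstruction}
Suppose that $Y$ fails the RNP and that the local functions have nonempty interior in $\Lip(M,\R)$. Then neither $\SA(M,\R)$ nor $\A(M,Y)$ is dense.
\end{prop}

\begin{proof}
Locality is invariant under scalar multiples. So there are $f\in\Lip(M,\R)$ with $\|f\|=1$ and $0<\eps<1$ such that every $g$ with $\|g-f\|\leq2\eps$ is local. Choose $(x_0,y_0)\in\widetilde M$ with
$$
f[x_0,y_0]\bigl(1+\tfrac9{10}\eps\bigr)\geq1+\tfrac8{10}\eps,
$$
and apply Lemma~\ref{lem:curve} to $J=[f(y_0),f(x_0)]$. The function $f_1=f+\eps\,\psi\circ f$ satisfies $\|f_1\|\geq1+\frac8{10}\eps$.

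\smallskip
\noindent\emph{Claim.} If $\|g-f_1\|\leq\eps/10$ and $(x_n,y_n)$ is norming for $g$, then
$$
d_n:=d(x_n,y_n)\to0\qquad\text{and}\qquad\liminf_n|(\psi\circ f)[x_n,y_n]|\geq\tfrac35.
$$

The second assertion follows from $\|g\|\geq1+\frac7{10}\eps$ and
$$
|g[x,y]|\leq1+\tfrac1{10}\eps+\eps|(\psi\circ f)[x,y]|.
$$
In particular, $d_n\leq2|K|$ for large $n$. Suppose that the first assertion fails. We pass to a subsequence, use Lemma~\ref{lem:curve}(c), and exchange $x_n$ and $y_n$ where needed. This gives a nondegenerate compact interval $I$, disjoint from $K$, with $I\subset[f(y_n),f(x_n)]$ for all $n$. Since $f_1[x_n,y_n]>0$, we have $g[x_n,y_n]\geq-\eps/10$, and so $g[x_n,y_n]\to\|g\|$.

Let $\psi_I(t)=|I\cap(-\infty,t]|$ and $h=g+\frac\eps2\psi_I\circ f$. Then $\|h-f\|\leq2\eps$, so $h$ is local, and
$$
\|h\|\geq\|g\|+\frac{\eps|I|}{4|K|}>\|g\|.
$$
If $0<d(u,v)<\dist(I,K)$, the interval between $f(u)$ and $f(v)$ misses $I$ or misses $K$. In the first case $h[u,v]=g[u,v]$. In the second, $|h[u,v]|\leq1+\frac\eps{10}+\frac\eps2<\|g\|$. Hence $\|h\|_\loc\leq\|g\|<\|h\|$. This contradiction proves the claim.

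\smallskip
Applied to constant sequences, the claim shows that $f_1\notin\overline{\SA(M,\R)}$. Now fix $e\in S_Y$, put $\kappa=\eps/60$ and define
$$
F=f_1e+\kappa\,\gamma\circ f.
$$
Suppose that $\|G-F\|\leq\kappa/5$ and that $G[x_n,y_n]\to z$ with $\|z\|=\|G\|$. Note that $\|G-f_1e\|\leq2\kappa$. Take $y^*\in S_{Y^*}$ with $|y^*(z)|=\|G\|$ and $\alpha:=y^*(e)\geq0$, and let $g=y^*\circ G$. Then $\|g\|=\|G\|$, the sequence $(x_n,y_n)$ is norming for $g$, and $\|g-\alpha f_1\|\leq2\kappa$. Therefore
$$
\alpha\|f_1\|\geq\|G\|-2\kappa\geq\|f_1\|-4\kappa,
$$
which gives $\|g-f_1\|\leq6\kappa=\eps/10$. So the claim applies to $(x_n,y_n)$.

Along a subsequence, $f_1[x_n,y_n]$ converges to some $a\in\R$, and then
$$
\limsup_n\Bigl\|(\gamma\circ f)[x_n,y_n]-\frac{z-ae}{\kappa}\Bigr\|\leq\frac15.
$$
By the claim and Lemma~\ref{lem:curve}(b), the left-hand side is at least $\frac9{20}\cdot\frac35>\frac15$. Thus $F\notin\overline{\A(M,Y)}$.
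\end{proof}

On a compact space, non-local maps strongly attain their norm; see \cite[Lemma 3.13]{CGMR} and \cite[Section 2]{CJ} for more precise results. Ekeland's principle provides a substitute on complete spaces.

\begin{prop}\label{prop:nonlocal}
For any Banach space $Y$, every non-local map $G\in\Lip(M,Y)$ lies in the closure of $\SA(M,Y)$.
\end{prop}

\begin{proof}
Let $\|G\|=1$ and $0<\eta<1-\|G\|_\loc$. Choose $(p,q)$ with $\|G[p,q]\|>1-\eta$, and add to $G$ the bounded map
$$
\eta\min\{d(\cdot,q),d(p,q)\}\,\frac{G[p,q]}{\|G[p,q]\|}.
$$
The sum has norm greater than $1$. The upper limit of the norms of its slopes is at most $1$, both as $d(u,v)\to0$ and as $d(u,v)\to\infty$. As $\eta$ is arbitrarily small, after normalizing we may assume that $\|G\|=1$ and that there are $b<1$ and $0<r<R$ with $\|G[u,v]\|\leq b$ outside
$$
P=\{(u,v)\colon r\leq d(u,v)\leq R\}.
$$

Fix $0<\eps<1-b$. The function $\Phi(u,v)=\|G[u,v]\|+\eps r/d(u,v)$ is bounded and continuous on the complete space $P$, and $\sup\Phi\geq1+\eps r/R$. Ekeland's principle \cite{Eke} gives $(x,y)\in P$ such that $a=\Phi(x,y)$ satisfies
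\begin{equation}\label{eq:ekeland}
a\geq\sup\Phi-\frac{\eps r}{2R}>1,\qquad \Phi(u,v)\leq a+\frac\eps R\bigl(d(u,x)+d(v,y)\bigr)\quad\text{on }P.
\end{equation}
The function $h=(r/2-d(\cdot,x))^+-(r/2-d(\cdot,y))^+$ is $1$-Lipschitz, because $d(x,y)\geq r$. Take $e\in S_Y$ with $G[x,y]=\|G[x,y]\|e$ and put $H=G+\eps he$. Then $\|H-G\|\leq\eps$ and $\|H[x,y]\|=a$.

It remains to check that $\|H[u,v]\|\leq a$ for all pairs. Outside $P$ we have $\|H[u,v]\|\leq b+\eps<a$. Let $(u,v)\in P$. If $h(u)h(v)\geq0$, then $|h(u)-h(v)|\leq r/2$, so
$$
\|H[u,v]\|\leq\Phi(u,v)-\frac{\eps r}{2R}\leq a.
$$
Otherwise we may assume that $h(u)>0>h(v)$. Then $h(u)-h(v)=r-d(u,x)-d(v,y)$, and the second part of \eqref{eq:ekeland} gives $\|H[u,v]\|\leq a$.
\end{proof}

The last ingredient is proved in the next section.

\begin{prop}\label{prop:transfer}
If the local maps have nonempty interior in $\Lip(M,Y)$ for some Banach space $Y$, then the local functions have nonempty interior in $\Lip(M,\R)$.
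\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Each of (i) and (iii) implies (iv), by Proposition~\ref{prop:obstruction}. If (iv) holds, then the non-local maps are also dense in $\Lip(M,Y)$, by Proposition~\ref{prop:transfer}. So Proposition~\ref{prop:nonlocal} gives (ii) and (iii). Finally, (ii) implies (i).
\end{proof}

The set $\SA(M,\R)$ is not dense if $M$ is a length space \cite{CCGMR} or the unit circle with the Euclidean distance \cite{CGMR}. For closed $M\subset\R$, it is dense exactly when $|M|=0$ \cite{CCGMR}. We obtain the following.

\begin{cor}
If $M$ is a complete length space or the Euclidean unit circle, then $\A(M,Y)$ is dense if and only if $Y$ has the RNP. If $M$ is a closed subset of $\R$, then $\A(M,Y)$ is dense if and only if $|M|=0$ or $Y$ has the RNP.
\end{cor}

\section{From local maps to local functions}\label{sec:transfer}

We now prove Proposition~\ref{prop:transfer}. The hypothesis will supply economical chains between any two points. We then build one scalar function whose increments along such chains are almost as large as possible, and show that all functions near it are local.

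Fix $F\in\Lip(M,Y)$ with $\|F\|=1$ and $0<\theta\leq\frac13$ such that every map within distance $5\theta$ of $F$ is local. The metric
$$
\rho(x,y)=\tfrac12\bigl(d(x,y)+\|F(x)-F(y)\|\bigr)
$$
satisfies $d/2\leq\rho\leq d$ and $\sup\rho/d=1$. We regard $(M,\rho)$ as a subset of a Banach space $Z$. Put $\beta=\theta/5$. Choose $(x_0,y_0)\in\widetilde M$ and $b>0$ so that the bounded metric on $Z$ given by
$$
\sigma(u,v)=\omega(\|u-v\|),\qquad\omega(t)=\frac t{1+bt},
$$
satisfies $\sigma(x_0,y_0)\geq(1-\beta)d(x_0,y_0)$. A real function on a subset of $Z$ is \emph{admissible} if it is $1$-Lipschitz for $\sigma$. By McShane's theorem, such a function has an admissible extension to any larger set.

A \emph{chain} from $x$ to $y$ is a finite sequence $x=z_0,\dots,z_n=y$ in $M$ in which each step $(z_i,z_{i+1})$ is labelled as a \emph{walk} or a \emph{jump}. Steps with equal endpoints are deleted, and $n=0$ is allowed. The \emph{mesh} is the largest $d$-length of a walk, or $0$ if there are no walks. The \emph{cost} of a chain $C$ is
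$$
c(C)=\sum_{\text{walks}}\bigl(d(u,v)-(1-\theta)\rho(u,v)\bigr)+2\theta\sum_{\text{jumps}}d(u,v).
$$
If $f$ is admissible and defined on $C$, then $c_f(C)$ is the same expression with $|f(u)-f(v)|$ in place of $\rho(u,v)$. Every step costs at least $\theta$ times its $d$-length. Let $D(x,y)$ be the infimum of $c(C)$ over all chains from $x$ to $y$. This is a metric, and
\begin{equation}\label{eq:D}
D\leq\min\{d-(1-\theta)\rho,\ 2\theta d\}.
\end{equation}

\begin{lemma}\label{lem:mesh}
For every $r>0$, the infimum defining $D$ is unchanged if only chains of mesh less than $r$ are allowed.
\end{lemma}

\begin{proof}
Let $D_r$ be the restricted infimum. It is a metric, $D_r\leq2\theta d$, and $D_r\leq d-(1-\theta)\rho$ on pairs with $d<r$. Fix $x,y\in M$, choose $e\in S_Y$ with $F(x)-F(y)=\|F(x)-F(y)\|e$, and put
$$
G=\tfrac{1-\theta}2F+D_r(\cdot,y)\,e.
$$
Since $\|2G-F\|\leq5\theta$, the map $G$ is local. When $d(u,v)<r$,
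$$
\|G(u)-G(v)\|\leq\tfrac{1-\theta}2\|F(u)-F(v)\|+d(u,v)-(1-\theta)\rho(u,v)=\tfrac{1+\theta}2d(u,v).
$$
Hence $\|G\|\leq\frac{1+\theta}2$. Evaluating at $(x,y)$ gives $D_r(x,y)\leq d(x,y)-(1-\theta)\rho(x,y)$. So $D_r$ is bounded by the cost of any single step, and the triangle inequality yields $D_r\leq D$.
\end{proof}

The next lemma is a one-dimensional instance of the principle that typical $1$-Lipschitz maps preserve length, studied by Bate and Tak\'a\v{c} \cite{BT}. Its proof uses a decomposition in the manner of Kirchheim \cite{Kir}.

\begin{lemma}\label{lem:osc}
Let $C_1,C_2,\dots$ be chains with bounded lengths and with meshes tending to $0$, where $C_{k+1}$ is obtained by replacing each walk of $C_k$ by a chain with the same endpoints. Let $f_0\colon Z\longrightarrow\R$ have Lipschitz constant $\ell<1$ for $\sigma$, and let $\tau>0$. Then there is an admissible $f\colon Z\longrightarrow\R$ such that $|f-f_0|\leq\tau$ and
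$$
\limsup_k\sum_{\text{\upshape walks of }C_k}\bigl(\rho(u,v)-|f(u)-f(v)|\bigr)\leq\tau.
$$
\end{lemma}

\begin{proof}
The $\rho$-lengths of the $C_k$ increase to a limit $L$, which we may assume positive. Define the weight of a step of $C_k$ as the limit of the $\rho$-lengths of the chains that successively replace it. For a jump, this is its $\rho$-length. The weights determine nested partitions of $[0,L]$ into intervals, one for each step. The sum over the steps of $C_k$ of weight minus $\rho$-length tends to $0$. Hence the largest weight of a walk of $C_k$ tends to $0$.

Send the partition points to the corresponding points of the chains, interpolate affinely on the intervals of jumps, and extend by continuity. We obtain a $1$-Lipschitz curve $p\colon[0,L]\longrightarrow Z$ of length $L$. The metric derivative of a Lipschitz curve exists a.e.\ and integrates to its length \cite[Theorem 4.1.6]{AT}. Since $\omega'(0)=1$, it follows that
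\begin{equation}\label{eq:md}
\lim_{s\to t}\frac{\sigma(p(s),p(t))}{|s-t|}=1\qquad\text{for a.e. }t.
\end{equation}

Choose $\lambda>1$ with $\lambda\ell\leq1$ and $(1-1/\lambda)L\leq\tau/2$. The closed sets
$$
\bigl\{t\colon \sigma(p(s),p(t))\geq|s-t|/\lambda\text{ whenever }|s-t|<1/n\bigr\}
$$
cover almost all of $[0,L]$. Cut the $n$-th set into finitely many compact sets of diameter less than $1/n$, and list all the resulting sets as $H_1,H_2,\dots$. The function $\varphi_j=\lambda^{-1}(p|_{H_j})^{-1}$ satisfies
$$
\sigma(u,v)/\lambda\leq|\varphi_j(u)-\varphi_j(v)|\leq\sigma(u,v)\qquad(u,v\in p(H_j)).
$$
The image of Lebesgue measure under $p$ is inner regular and is concentrated on $\bigcup_jp(H_j)$. So there are finitely many pairwise disjoint compact sets $P_j\subset p(H_j)$ such that $\Omega=p^{-1}(\bigcup_jP_j)$ has measure at least $L-\tau/2$.

The function $f_0\circ\varphi_j^{-1}$ is $1$-Lipschitz on the compact set $\varphi_j(P_j)\subset\R$. For any $0<\tau'\leq\tau$, it can be approximated there within $\tau'$ by a continuous piecewise affine function $\zeta_j$ with finitely many pieces, all of slope $\pm1$. Put $f=\zeta_j\circ\varphi_j$ on $P_j$. This is admissible on each $P_j$. For $u,v$ in different pieces, $|f(u)-f(v)|\leq\ell\sigma(u,v)+2\tau'$, so $f$ is admissible on the union if $\tau'$ is small. Extend $f$ admissibly to $Z$ and truncate it between $f_0-\tau$ and $f_0+\tau$. The result is still admissible and is unchanged on the $P_j$.

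Almost every $t\in p^{-1}(P_j)$ is non-isolated in this set, satisfies \eqref{eq:md}, and is a point of differentiability of $f\circ p$. For $s\in p^{-1}(P_j)$ close to such a $t$,
$$
|f(p(s))-f(p(t))|=|\varphi_j(p(s))-\varphi_j(p(t))|\geq\sigma(p(s),p(t))/\lambda.
$$
Thus $|(f\circ p)'|\geq1/\lambda$ a.e.\ on $\Omega$, and $\int_0^L(1-|(f\circ p)'|)\leq\tau$.

Finally, let $q_k$ equal $1-|f(p(t))-f(p(s))|/(t-s)$ on the interval $(s,t)$ of each walk of $C_k$, and $0$ elsewhere. The sum in the statement is at most $\int q_k$. We have $0\leq q_k\leq1$ and $\limsup_kq_k\leq1-|(f\circ p)'|$ a.e., so Fatou's lemma applied to $1-q_k$ finishes the proof.
\end{proof}

Let $f$ be admissible on $A\subset M$. We call $N\subset A$ \emph{good} if for all $x,y\in N$ and $\eps>0$ there is a chain $C$ in $A$ from $x$ to $y$ with
\begin{equation}\label{eq:good}
\operatorname{mesh}(C)<\eps\qquad\text{and}\qquad c_f(C)\leq D(x,y)+\eps.
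\end{equation}
Singletons are good, good sets stay good when $f$ is extended, and increasing unions of good sets are good.

\begin{lemma}\label{lem:step}
Let $f$ be admissible on a union $A$ of finitely many good sets $A_1,\dots,A_m$. Given $x,y\in A$ and $\eps>0$, one can extend $f$ admissibly to finitely many further points of $M$ so that some chain from $x$ to $y$ satisfies \eqref{eq:good}.
\end{lemma}

\begin{proof}
Let $0<\eta<1$ and $r=\theta\eta/4$. By Lemma~\ref{lem:mesh} there is a chain $z_0,\dots,z_n$ from $x$ to $y$ with mesh less than $r$ and cost less than $D(x,y)+\eta$.

We first remove the walks near $A$. Let $(z_i,z_{i+1})$ be the first walk, if any, which starts at $d$-distance less than $\eta$ from some $A_j$. Let $(z_k,z_{k+1})$ be the last walk with this property for the same $j$. Choose $a,a'\in A_j$ with $d(z_i,a)<\eta$ and $d(z_{k+1},a')<2\eta$. Replace the part from $z_i$ to $z_{k+1}$ by the jumps $(z_i,a)$, $(a,a')$, $(a',z_{k+1})$. We call $(a,a')$ a \emph{bridge}, and we charge it $D(a,a')$ instead of the usual cost. By \eqref{eq:D} and the triangle inequality, the total cost grows by at most $12\theta\eta\leq4\eta$. Repeat the procedure starting from $z_{k+1}$. No index $j$ occurs twice. We end with a chain $C_1$ which has at most $m$ bridges, costs at most $D(x,y)+(4m+1)\eta$, and whose walks all start at $d$-distance at least $\eta$ from $A$.

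Choose $\eta_k>0$ with $\prod_k(1+\eta_k)\leq1+\eta$. By Lemma~\ref{lem:mesh}, we can form $C_{k+1}$ by replacing each walk of $C_k$ by a chain of mesh less than $1/k$ whose cost is at most $1+\eta_k$ times that of the walk. At every stage, the chain replacing a walk of $C_1$ costs at most $2r$, so its $d$-length is at most $2r/\theta=\eta/2$. Hence the $C_k$ have bounded lengths, and the endpoints of all their walks lie in
$$
W=\{w\in Z\colon \|w-a\|\geq\eta/4\text{ for all }a\in A\}.
$$

There is room to modify $f$ on $W$. Indeed, consider its bounded admissible extensions
$$
f^+=\inf_{a\in A}\bigl(f(a)+\sigma(\cdot,a)\bigr),\qquad f^-=\sup_{a\in A}\bigl(f(a)-\sigma(\cdot,a)\bigr).
$$
By concavity, $\omega(s)+\omega(t)-\omega(s+t)$ is nondecreasing in each variable. So, for $w\in W$,
$$
f^+(w)-f^-(w)\geq\inf_{a,a'\in A}\bigl(\sigma(a,w)+\sigma(w,a')-\sigma(a,a')\bigr)\geq2\omega(\eta/4)-\omega(\eta/2)>0.
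$$
Take $0<\tau\leq\eta$ with $f^+-f^-\geq4\tau$ on $W$. For $\ell<1$ close to $1$, the function $f_0=\ell(f^++f^-)/2$ is uniformly within $\tau$ of $(f^++f^-)/2$. Let $\tilde f$ be given by Lemma~\ref{lem:osc} for $(C_k)$, $f_0$ and $\tau$. Then $f^-\leq\tilde f\leq f^+$ on $W$, so the function equal to $f$ on $A$ and to $\tilde f$ on $W$ is admissible. Extend it admissibly to $Z$, and call it $f$ again.

For large $k$, the chain $C_k$ has mesh less than $\eps$ and, with the bridges still charged by $D$, satisfies $c_f(C_k)\leq c(C_k)+2\eta$. Since the $A_j$ are good, each bridge $(a,a')$ can be replaced by a chain in $A$ of mesh less than $\eps$ and $c_f$-cost at most $D(a,a')+\eta$. The resulting chain $C$ satisfies
$$
c_f(C)\leq(1+\eta)\bigl(D(x,y)+(4m+1)\eta\bigr)+(m+2)\eta.
$$
For small $\eta$ this is \eqref{eq:good}. Restrict $f$ to $A$ together with the points of $C$.
\end{proof}

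To cover nonseparable spaces, we arrange the recursion so that the domain is always a finite union of good sets. This is the device behind Davies trees; see \cite{SS}.

\begin{lemma}\label{lem:recursion}
Let $f$ be admissible on a nonempty finite union $A$ of good sets, let $\kappa$ be an infinite cardinal, and let $S\subset M$ have cardinality at most $\kappa$. Then there are a set $N$ of cardinality at most $\kappa$, with $S\subset N\subset M$, and an admissible extension of $f$ to $A\cup N$ for which $N$ is good.
\end{lemma}

\begin{proof}
We use induction on $\kappa$. For $\kappa=\aleph_0$, we build increasing finite sets $S_k$, starting with $S_0=\emptyset$, and successive extensions of $f$ to $A\cup S_k$. At stage $k$, add to $S_{k-1}$ the $k$-th point of $S$, if there is one, and extend $f$ to it. Then apply Lemma~\ref{lem:step} with $\eps=1/k$ to each pair from this finite set in turn. This is allowed because singletons are good. Let $S_k$ consist of this finite set and the points added in the process. Then $N=\bigcup_kS_k$ is good.

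For uncountable $\kappa$ and nonempty $S$, write $S=\{s_\alpha\colon\alpha<\kappa\}$. We build increasing good sets $N_\alpha$ of cardinality at most $\operatorname{card}(\alpha)+\aleph_0$, with compatible extensions of $f$ to $A\cup N_\alpha$. Start with $N_0=\emptyset$ and take unions at limit ordinals. The domain $A\cup N_\alpha$ is a finite union of good sets, so the induction hypothesis applied to $N_\alpha\cup\{s_\alpha\}$ gives $N_{\alpha+1}$. Take $N=\bigcup_{\alpha<\kappa}N_\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Set $f(x_0)=\sigma(x_0,y_0)$ and $f(y_0)=0$, and apply Lemma~\ref{lem:recursion} with $A=\{x_0,y_0\}$ and $S=M$. We obtain an admissible $f\colon M\longrightarrow\R$ for which $M$ is good. Its norm in $\Lip(M,\R)$ satisfies $1-\beta\leq\|f\|\leq1$. We show that every $g$ with $\|g-f\|\leq\beta$ is local.

Otherwise, since $1-2\beta\leq\|g\|\leq1+\beta$, we can choose $a$ with
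$$
\max\{\|g\|_\loc,\,1-3\beta\}<a<\|g\|.
$$
Take $r>0$ such that $|g[u,v]|\leq a$ whenever $0<d(u,v)<r$. As $\beta=\theta/5$ and $\theta\leq\frac13$,
$$
\|g/a-f\|\leq\frac{4\beta}{1-3\beta}\leq\theta.
$$
Put $h=g/a-(1-\theta)f=\theta f+(g/a-f)$, so that $\|h\|\leq2\theta$. If $d(u,v)<r$, then
$$
h(u)-h(v)\leq d(u,v)-(1-\theta)|f(u)-f(v)|.
$$
For $f(u)\geq f(v)$ this follows from the first formula for $h$. For $f(u)<f(v)$, the second formula gives $h(u)-h(v)\leq\theta d(u,v)$, which suffices.

Summing over the steps, we get $h(x)-h(y)\leq c_f(C)$ for every chain $C$ from $x$ to $y$ of mesh less than $r$. Since $M$ is good, \eqref{eq:D} yields
$$
h(x)-h(y)\leq D(x,y)\leq d(x,y)-(1-\theta)\rho(x,y).
$$
As $f(x)-f(y)\leq\rho(x,y)$, we conclude that $g(x)-g(y)\leq a\,d(x,y)$ for all $x,y\in M$. This contradicts $a<\|g\|$.
\end{proof}

\end{document}
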